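# An elementary proof of reduction by stages for W-algebras in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Morgan's theorem on quantum Hamiltonian reduction by stages for the finite W-algebras of $\mathfrak{sl}_n$. It rests on one lemma about a pair of linear operators. The same lemma shows that the reduced algebra is the W-algebra of the larger orbit, as Morgan conjectured.

We then obtain his equivalence between a Whittaker category and the category $\widetilde{\mathcal O}$, now unconditionally. The further embeddings he asserts, between categories $\mathcal O$ with finite-dimensional weight spaces, do not hold, and we give the corrected statement.

## 1. Introduction

A nilpotent element $e$ of $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$ determines a finite W-algebra $U(\mathfrak g,e)$. This is the quantum Hamiltonian reduction of $U(\mathfrak g)$ by a nilpotent subalgebra $\mathfrak m$ at a character $\chi$. Morgan [Mo] asked whether $U(\mathfrak g,e_2)$ is in turn a reduction of $U(\mathfrak g,e_1)$ when $e_1\le e_2$ in the dominance ordering. When $e_2$ covers $e_1$, he enlarged the subalgebra $\mathfrak m_1$ attached to $e_1$ to a semidirect product $\mathfrak m_2=\mathfrak m_1\rtimes\mathfrak k$. His main theorem [Mo, Theorems 3.9 and 4.4] is that the natural map

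$$U(\mathfrak g,e_1)/\!/_{\kappa}\,\mathfrak k\longrightarrow U(\mathfrak g)/\!/_{\chi_2}\,\mathfrak m_2 \tag{1}$$

is an isomorphism. He conjectured that these algebras are isomorphic to $U(\mathfrak g,e_2)$ [Mo, Conjecture 3.13]. Assuming this, he derived an equivalence of categories [Mo, Theorem 4.11].

The earlier proofs pass through geometry. Morgan quantises symplectic reduction by stages for equivariant Slodowy slices, and his equivalence uses Fedosov quantisation and Losev's completions [Lo]. Genra and Juillard [GJ] prove reduction by stages and a relative Skryabin equivalence under compatibility conditions on two good gradings, starting from an isomorphism of slices. Butson and Nair [BN], extending [KPW], treat all type A orbits by means of affine Grassmannian slices and Fedosov quantisation. Fasquel and Nakatsuka [FN] treat affine W-algebras for adjacent type A orbits at generic level, using free fields. So the existence of a reduction from $U(\mathfrak g,e_1)$ to $U(\mathfrak g,e_2)$ is known. Our contribution is a direct proof, for Morgan's own subalgebra, which uses no slices, filtered deformations, completions or cohomology.

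In Section 2 we show that taking Whittaker vectors is exact for any subalgebra that can be imposed one basis vector at a time. Reduction by stages follows at once. In Section 3 we check that the matrix units of $\mathfrak m_1$, read from left to right, form such a basis. This proves (1) (Theorem 3.3), using only Sections 2.1, 2.2 and 3.1–3.3. We then prove the conjecture (Theorem 3.5) by exchanging some basis vectors of $\mathfrak m_2$ for dual ones.

In Section 4 we deduce the equivalence of categories and the embedding $\widetilde{\mathcal O}(e_2,\mathfrak p)\hookrightarrow\widetilde{\mathcal O}(e_1,\mathfrak p)$. Morgan's Theorem 4.11 also asserts that this restricts to the subcategories $\widehat{\mathcal O}$, $\mathcal O$ and $\mathcal O'$. We do not prove that assertion, because it is false (Proposition 4.3).

Several of the ideas are borrowed. Lemma 2.1 is a variant of the Taylor expansion behind Kashiwara's lemma (compare [Di, §4.7]). Proposition 2.3 is a version of Skryabin's theorem [Sk], whose proof also uses monomials in dual elements. Exactness of the Whittaker functor is used in a similar way in [Ti]. Our ordering of matrix units follows the mirabolic induction of [BZ]. Lemma 2.5 is an algebraic form of the root exchange of [GRS], and its use with two gradings is modelled on [GGS] and [BG].

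## 2. W-algebras and quantum Hamiltonian reduction

Let $A$ be an associative $\mathbb C$-algebra, $\mathfrak q\to A$ a homomorphism from a finite-dimensional Lie algebra, and $\chi\in\mathfrak q^*$. For $y\in\mathfrak q$ put $\bar y=y-\chi(y)\in A$. For a subspace $\mathfrak b\subseteq\mathfrak q$ and an $A$-module $M$, put

$$\mathfrak b_\chi=\{\bar y: y\in\mathfrak b\},\qquad M^{\mathfrak b}=\{v\in M:\mathfrak b_\chi v=0\}.$$

We say that $x\in\mathfrak q$ *stabilises* $\mathfrak b$ if $[x,\mathfrak b]\subseteq\mathfrak b\cap\ker\chi$. In that case $x$ preserves $M^{\mathfrak b}$.

Let $\mathfrak m\subseteq\mathfrak q$ be a subalgebra on which $\chi$ is a character, and whose elements act locally nilpotently on $A$ by commutators. The *quantum Hamiltonian reduction* is

$$A/\!/_\chi\,\mathfrak m=(Q_{\mathfrak m})^{\mathfrak m},\qquad\text{where } Q_{\mathfrak m}=A/A\mathfrak m_\chi .$$

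It is an algebra under multiplication of representatives. It acts on $Q_{\mathfrak m}$ from the right and on every $M^{\mathfrak m}$ from the left. An $A$-module is *Whittaker* for $\mathfrak m$ if each element of $\mathfrak m_\chi$ acts on it locally nilpotently. The module $Q_{\mathfrak m}$ is Whittaker, since $\bar y$ acts on it as $\operatorname{ad}y$.

Now let $e\in\mathfrak g$ be nilpotent, and put $\chi=\operatorname{tr}(e\,\cdot)$ and $\omega(x,y)=\chi([x,y])$. Replacing the trace form by the Killing form affects none of our arguments. A $\mathbb Z$-grading of $\mathfrak g$ is *good* for $e$ if $e\in\mathfrak g_2$ and $\operatorname{ad}e:\mathfrak g_a\to\mathfrak g_{a+2}$ is injective for $a\le-1$ and surjective for $a\ge-1$. The form $\omega$ is then symplectic on $\mathfrak g_{-1}$.

A *Premet subalgebra* is the sum $\mathfrak m$ of $\mathfrak g_{\le-2}$ and a Lagrangian subspace of $\mathfrak g_{-1}$. Its dimension is half that of the orbit of $e$. The W-algebra is $U(\mathfrak g,e)=U(\mathfrak g)/\!/_\chi\,\mathfrak m$. Up to isomorphism it depends only on the orbit [GG, BG].

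### 2.1. Triangular subalgebras

**Lemma 2.1.** *Let $x,y$ be operators on a vector space $M$. Suppose that $y$ is locally nilpotent and that $[y,x]=c+c'y$ for scalars $c\ne0$ and $c'$. Then the natural map $\mathbb C[x]\otimes\ker y\to M$ is bijective.*

*Proof.* Put $F_r=\ker y^{r+1}$, so that $F_{-1}=0$. Since $[y^r,x]=ry^{r-1}(c+c'y)$, we have

$$y^rxv=rc\,y^{r-1}v\qquad(v\in F_{r-1},\ r\ge1).$$

Hence $xF_{r-1}\subseteq F_r$, and $y^rx^ru=r!\,c^ru$ for $u\in F_0$. The map $y^r:F_r/F_{r-1}\to F_0$ is injective, so $x^r:F_0\to F_r/F_{r-1}$ is bijective. The $F_r$ exhaust $M$, and the lemma follows. ∎

**Definition 2.2.** The subalgebra $\mathfrak m$ is *triangular* if it has a basis $y_1,\dots,y_d$ and there are *partners* $x_1,\dots,x_d\in\mathfrak q$ with the following properties, where $\mathfrak b_a=\langle y_1,\dots,y_a\rangle$.

- (T1) Both $x_a$ and $y_a$ stabilise $\mathfrak b_{a-1}$.
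- (T2) $[x_a,y_a]\in\mathfrak b_a$ and $\chi([x_a,y_a])\neq0$.

We write $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ for $\alpha\in\mathbb N^d$.

**Proposition 2.3.** *Let $\mathfrak m$ be triangular and put $W=A/\!/_\chi\,\mathfrak m$. For each Whittaker module $M$, the map*

$$\bigoplus_{\alpha\in\mathbb N^d}M^{\mathfrak m}\longrightarrow M,\qquad (v_\alpha)\longmapsto\sum_\alpha x^\alpha v_\alpha, \tag{2}$$

*is bijective. The functor $M\mapsto M^{\mathfrak m}$ is therefore exact on Whittaker modules. It is an equivalence onto the category of $W$-modules, with quasi-inverse $Q_{\mathfrak m}\otimes_W-$.*

*Proof.* By (T1), the operators $x_a$ and $\bar y_a$ preserve $M^{\mathfrak b_{a-1}}$. By (T2), they satisfy the hypothesis of Lemma 2.1 there. Thus $M^{\mathfrak b_{a-1}}\cong\mathbb C[x_a]\otimes M^{\mathfrak b_a}$, and composing these bijections gives (2). Since (2) is natural in $M$, the functor is exact.

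Taking $M=Q_{\mathfrak m}$ shows that the $x^\alpha$ form a basis of $Q_{\mathfrak m}$ as a right $W$-module. So (2) says that $Q_{\mathfrak m}\otimes_WM^{\mathfrak m}\to M$ is bijective. For a $W$-module $N$, we have $Q_{\mathfrak m}\otimes_WN=\bigoplus_\alpha x^\alpha\otimes N$ and $1\otimes N\subseteq(Q_{\mathfrak m}\otimes_WN)^{\mathfrak m}$. By (2), this inclusion is an equality. ∎

### 2.2. Quantum Hamiltonian reduction by stages

Suppose that $\chi$ is a character of $\mathfrak m_2=\mathfrak m_1\rtimes\mathfrak k$. Then $\mathfrak k$ stabilises $\mathfrak m_1$, so it maps homomorphically to $W_1=A/\!/_\chi\,\mathfrak m_1$.

**Theorem 2.4.** *If $\mathfrak m_1$ is triangular, then the identity of $A$ induces an isomorphism of algebras $W_1/\!/_\chi\,\mathfrak k\to A/\!/_\chi\,\mathfrak m_2$.*

*Proof.* Let $k_1,\dots,k_p$ be a basis of $\mathfrak k$. Right multiplication by $\bar k_1,\dots,\bar k_p$ gives an exact sequence of Whittaker modules for $\mathfrak m_1$:

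$$Q_{\mathfrak m_1}^{\oplus p}\longrightarrow Q_{\mathfrak m_1}\longrightarrow Q_{\mathfrak m_2}\longrightarrow0 .$$

Applying the exact functor $(-)^{\mathfrak m_1}$ gives $W_1/W_1\mathfrak k_\chi\cong(Q_{\mathfrak m_2})^{\mathfrak m_1}$. Now take the vectors killed by $\mathfrak k_\chi$ on both sides. The resulting bijection is multiplicative, because both products are computed on representatives in $A$. ∎

### 2.3. Exchanging subalgebras

In this subsection $A=U(\mathfrak g)$, $\chi\in\mathfrak g^*$ and $\omega(x,y)=\chi([x,y])$.

**Lemma 2.5.** *Let $\mathfrak n=\mathfrak c\oplus X\oplus Y$ be a subalgebra of $\mathfrak g$ consisting of nilpotent elements. Suppose that*

$$[\mathfrak n,\mathfrak n]\subseteq\mathfrak c,\qquad\omega(\mathfrak n,\mathfrak c)=\omega(X,X)=\omega(Y,Y)=0,$$

*and that $\omega$ pairs $X$ and $Y$ perfectly. Then $A/\!/_\chi(\mathfrak c\oplus Y)\cong A/\!/_\chi(\mathfrak c\oplus X)$.*

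*Proof.* Choose dual bases of $X$ and $Y$, and exchange one pair at a time, absorbing the other current basis vectors into $\mathfrak c$. This reduces us to $X=\mathbb Cx$ and $Y=\mathbb Cy$ with $\omega(x,y)=1$. Put $\mathfrak m=\mathfrak c\oplus\mathbb Cy$ and $C=A/A\mathfrak c_\chi$.

Since $\mathfrak n$ stabilises $\mathfrak c$, it acts on $C$ both by commutators and by right multiplication. Let $B$ be the space of $\operatorname{ad}\mathfrak n$-invariants in $C$, a subalgebra of $A/\!/_\chi\,\mathfrak c$. By symmetry in $x$ and $y$, it suffices to show that the natural homomorphism $B\to A/\!/_\chi\,\mathfrak m$ is bijective.

Let $R$ be right multiplication by $\bar y$ on $C$. Then $[\operatorname{ad}x,R]=1$, so Lemma 2.1 gives

$$C=\ker(\operatorname{ad}x)\oplus C\bar y .$$

Thus each element of $A/\!/_\chi\,\mathfrak m\subseteq C/C\bar y$ has a unique lift $u$ with $[x,u]=0$. It remains to show that $[w,u]=0$ for all $w\in\mathfrak m$.

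We use induction on the least $r$ with $(\operatorname{ad}x)^rw=0$, the case $r=0$ being trivial. As $[x,w]\in\mathfrak m$, the inductive hypothesis gives $[x,[w,u]]=[[x,w],u]=0$. Also $[w,u]\in C\bar y$, because the image of $u$ is $\mathfrak m$-invariant. Hence $[w,u]\in\ker(\operatorname{ad}x)\cap C\bar y=0$. ∎

**Remark 2.6.** The isomorphism fixes the image of the centre $Z(\mathfrak g)$ of $U(\mathfrak g)$. Suppose that a torus $T\subseteq SL_n$ preserves $\chi$, $\mathfrak c$, $X$ and $Y$, and choose dual bases of weight vectors. The isomorphism is then $T$-equivariant, and it shifts $\mathfrak t=\operatorname{Lie}T$ by a character. Indeed, if $h\in\mathfrak t$ and $[h,y]=\beta y$, then $h-\beta xy$ lies in $B$, and its images in the two reductions are $h$ and $h-\beta$.

## 3. Reduction by stages for W-algebras in type A

Fix a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of $n$. Let $\lambda$ be a partition obtained from it by moving one box from row $j$ to row $i<j$. Thus $\lambda_i=\mu_i+1$, $\lambda_j=\mu_j-1$, and

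$$\mu_s>\mu_i\quad(s<i),\qquad\mu_s<\mu_j\quad(s>j). \tag{3}$$

Every covering relation in the dominance ordering has this form, but we need not assume that $\lambda$ covers $\mu$. Put $p=j-i$. The orbit of type $\mu$ has dimension $n^2-\sum_s(2s-1)\mu_s$ [CM, Chapter 6], so the orbit of type $\lambda$ has dimension greater by $2p$.

### 3.1. Pyramids

A *pyramid* places the boxes of each row of a partition at integer positions two apart. The left ends must weakly increase, and the right ends weakly decrease, with the row number. Take the boxes as a basis of $\mathbb C^n$. Give an endomorphism degree $a$ if it lowers positions by $a$. This grading is good for the nilpotent that moves every box one step to the left [EK, Theorem 4.2].

We use the right-aligned pyramid of shape $\mu$. Let $b_{s,r}$ be the $r$th box from the right in row $s$, at position $2-2r$, and set $b_{s,r}=0$ for $r>\mu_s$. The nilpotent is given by $e_1b_{s,r}=b_{s,r+1}$. The grading is even, and its Premet subalgebra is $\mathfrak m_1=\mathfrak g_{<0}$.

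We also number the boxes $1,\dots,n$, up each column and then from left to right. Then $\mathfrak m_1$ is spanned by the matrix units $E_{\ell k}$ with $\ell$ in a column to the right of $k$. Write $k^+$ for the right-hand neighbour of $k$. The functional $\chi_1=\operatorname{tr}(e_1\,\cdot)$ satisfies $\chi_1(E_{\ell k})=\delta_{\ell,k^+}$.

Let $P_{ts}$ send $b_{s,r}$ to $b_{t,r}$ for $r\le\mu_s$, and kill the other rows. Then

$$P_{ut}P_{ts}=P_{us}\quad(s\le t\le u),\qquad P_{ut'}P_{ts}=0\quad(t'\neq t). \tag{4}$$

An endomorphism commuting with $e_1$ amounts to a choice, for each $s$, of an image of $b_{s,1}$ in $\ker e_1^{\mu_s}$. So those of degree zero have as a basis the $P_{ts}$ with $\mu_s\ge\mu_t$. Let $\mathfrak z$ be the centraliser of $e_1$ in $\mathfrak g_0$. Whenever a partner below has non-zero trace, we mean its traceless part; this changes no bracket.

### 3.2. The construction

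Morgan's data are

$$e_2=e_1+P_{ij},\qquad E_m=\sum_{s=i}^{j-m}P_{s+m,s},\qquad\mathfrak k=\langle E_1,\dots,E_p\rangle,\qquad\mathfrak m_2=\mathfrak m_1\oplus\mathfrak k .$$

From now on $\chi=\chi_2=\operatorname{tr}(e_2\,\cdot)$, and $\kappa=\chi|_{\mathfrak k}$. As $P_{ij}$ has degree zero, $\chi$ agrees with $\chi_1$ on $\mathfrak m_1$. Consequently *every element of $\mathfrak z$ stabilises $\mathfrak m_1$*.

By (4), $E_m=E_1^m$, so $\mathfrak k$ is an abelian subalgebra of $\mathfrak z$. We have $E_p=P_{ji}$ and $\chi(E_p)=\mu_j\ne0$. For $i\le s\le j$, (4) also gives

$$[E_m,P_{si}]=\begin{cases}P_{s+m,i}&\text{if }s+m\le j,\\0&\text{otherwise.}\end{cases} \tag{5}$$

### 3.3. Properties of the construction

**Lemma 3.1.** *The element $e_2$ is nilpotent of type $\lambda$.*

*Proof.* The rows other than $i$ and $j$ remain Jordan strings. Put $v=b_{j,1}$ and $w=e_2v-\mu_jb_{i,1}$. Induction gives $e_2^rv=b_{j,r+1}+rb_{i,r}$ for $1\le r\le\mu_j$. Hence $e_2^{\lambda_i}v=0$ and $e_2^{\lambda_j}w=0$.

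Under $e_2$, the vectors $v$ and $w$ generate the span of rows $i$ and $j$, which has dimension $\lambda_i+\lambda_j$. So they generate independent strings of lengths $\lambda_i$ and $\lambda_j$. ∎

**Lemma 3.2.** *The subalgebra $\mathfrak m_1$ is triangular.*

*Proof.* Order the basis vectors $E_{\ell k}$ by increasing $k$, putting $E_{k^+k}$ first among those with a given $k$. Give $E_{\ell k}$ the partner $E_{k^+\ell}$. If $E_{\ell'k'}$ is a basis vector with $k'\le k$, then $k'$ is less than both $\ell$ and $k^+$, so

$$[E_{\ell k},E_{\ell'k'}]=\delta_{k\ell'}E_{\ell k'},\qquad[E_{k^+\ell},E_{\ell'k'}]=\delta_{\ell\ell'}E_{k^+k'} .$$

Suppose that $E_{\ell'k'}$ precedes $E_{\ell k}$. If the first bracket is non-zero, then $\ell$ is at least two columns to the right of $k'$, and $k'<k$. If the second is non-zero, then $\ell'=\ell$, so again $k'<k$. In either case the result precedes $E_{\ell k}$ and is killed by $\chi$. This is (T1).

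Finally, $[E_{k^+\ell},E_{\ell k}]=E_{k^+k}$ and $\chi(E_{k^+k})=1$, which gives (T2). ∎

**Theorem 3.3.** *The element $e_2$ has type $\lambda$, the space $\mathfrak m_2$ is a semidirect product $\mathfrak m_1\rtimes\mathfrak k$, the subalgebra $\mathfrak k$ annihilates $\chi_1$, and $\chi_2$ restricts to the character $(\chi_1,\kappa)$ of $\mathfrak m_2$. The natural map*

$$U(\mathfrak g,e_1)/\!/_\kappa\,\mathfrak k\longrightarrow U(\mathfrak g)/\!/_{\chi_2}\,\mathfrak m_2$$

*is an isomorphism of algebras.*

*Proof.* The first claim is Lemma 3.1. The next three hold because $\mathfrak k$ is abelian, commutes with $e_1$ and stabilises $\mathfrak m_1$. Since $\mathfrak m_2$ consists of strictly lower triangular matrices, Theorem 2.4 applies by Lemma 3.2. ∎

By (5), $\mathfrak k$ is also triangular: use the order $E_p,\dots,E_1$, and give $E_m$ the partner $P_{j-m,i}$. These partners lie in $\mathfrak z$, so concatenating the two bases shows that $\mathfrak m_2$ is triangular. In particular, no non-zero element of $\mathfrak m_2$ commutes with $e_2$. Together with $\dim\mathfrak m_2=\dim\mathfrak m_1+p$, this recovers [Mo, Theorem 3.11].

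### 3.4. Relation to W-algebras

Define row shifts $\sigma_s$ as follows.

| row $s$ | $s<i$ | $s=i$ | $i<s<j$ | $s=j$ | $s>j$ |
|---|---|---|---|---|---|
| $\sigma_s$ | $1$ | $-1$ | $0$ | $1$ | $-1$ |

A matrix unit that maps row $s$ to row $t$ is given *second degree* $\sigma_s-\sigma_t$. Let $\mathfrak g(a,b)$ be the part of $\mathfrak g_a$ of second degree $b$. It vanishes unless $a$ is even and $|b|\le2$. We have $e_1\in\mathfrak g(2,0)$ and $P_{ij}\in\mathfrak g(0,2)$.

**Lemma 3.4.** *The grading by total degree $a+b$ is good for $e_2$.*

*Proof.* This is the grading obtained by moving row $s$ to the right by $\sigma_s$. The vectors $v$ and $w$ of Lemma 3.1 are homogeneous for it, at positions $1$ and $-1$. So the Jordan string of length $\lambda_s$ has its right end at $1$ for $s\le i$, at $0$ for $i<s<j$, and at $-1$ for $s\ge j$.

The right ends weakly decrease. They drop only after rows $i$ and $j-1$, and by at most $2$. At those rows $\lambda_s>\lambda_{s+1}$, so the left ends weakly increase. The strings therefore form a pyramid. ∎

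Call $s$ a *middle row* if $i<s<j$. For middle rows $s$ and $t$, (4) gives $[P_{js},P_{ti}]=\delta_{st}P_{ji}$. All other brackets among the $P_{js}$, the $P_{ti}$ and $P_{ji}$ vanish. For a set $S$ of middle rows, put

$$\mathfrak a_S=\mathbb CP_{ji}\oplus\langle P_{js}:s\in S\rangle\oplus\langle P_{si}:s\text{ middle},\ s\notin S\rangle .$$

This is an abelian subalgebra of $\mathfrak z$ of dimension $p$. Here $P_{ji}\in\mathfrak g(0,-2)$, and the other basis vectors lie in $\mathfrak g(0,-1)$.

**Theorem 3.5.** *For every $S$, there are isomorphisms*

$$U(\mathfrak g)/\!/_\chi\,\mathfrak m_2\;\cong\;U(\mathfrak g)/\!/_\chi(\mathfrak m_1\oplus\mathfrak a_S)\;\cong\;U(\mathfrak g,e_2).$$

*In particular, Morgan's conjecture holds.*

*Proof.* It suffices to prove the first isomorphism for $S=\varnothing$ and the second for all $S$.

*The first isomorphism.* For $m=1,\dots,p-1$ in turn, apply Lemma 2.5 with $Y=\mathbb CE_m$, $X=\mathbb CP_{j-m,i}$ and

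$$\mathfrak c=\mathfrak m_1\oplus\langle P_{si}:j-m<s<j\rangle\oplus\langle E_{m+1},\dots,E_p\rangle .$$

The degree zero generators of $\mathfrak n=\mathfrak c\oplus X\oplus Y$ are strictly lower triangular and stabilise $\mathfrak m_1$. By (5), their only non-zero bracket is $[E_m,P_{j-m,i}]=E_p$. So the hypotheses hold. These exchanges turn $\mathfrak k$ into $\mathfrak a_\varnothing$.

*The second isomorphism.* Let $\mathfrak m_1^\circ$ be the sum of all the summands $\mathfrak g(a,b)$ of $\mathfrak m_1$ except $\mathfrak g(-2,2)$. Put

$$\mathfrak c=\mathfrak m_1^\circ\oplus\mathfrak a_S,\qquad Y=\mathfrak g(-2,2),$$

and let $X$ be a complement to $\mathbb CP_{ji}$ in $\mathfrak g(0,-2)$. Then $\mathfrak n=\mathfrak c\oplus X\oplus Y$ equals $\mathfrak m_1+\mathfrak g(0,-2)+\mathfrak a_S$. Its elements are nilpotent, since $2a+b<0$ on every summand.

The space $\mathfrak g(0,-2)+\mathfrak a_S$ is abelian, and a comparison of degrees gives $[\mathfrak n,\mathfrak n]\subseteq\mathfrak m_1^\circ$. Hence

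$$\omega(x,y)=\chi_1([x,y])=\operatorname{tr}([e_1,x]y)\qquad(x,y\in\mathfrak n).$$

This vanishes if $x\in\mathfrak a_S$. For homogeneous $x$ and $y$, it also vanishes unless their bidegrees add up to $(-2,0)$. So $\omega(\mathfrak n,\mathfrak c)=\omega(X,X)=\omega(Y,Y)=0$.

The map $\operatorname{ad}e_1:\mathfrak g(0,-2)\to\mathfrak g(2,-2)\cong Y^*$ is surjective, because the first grading is good for $e_1$. Its kernel is spanned by the $P_{ts}$ with $\mu_s\ge\mu_t$, $\sigma_s=-1$ and $\sigma_t=1$. By (3), the only such element is $P_{ji}$. Thus $\omega$ pairs $X$ and $Y$ perfectly.

Lemma 2.5 now replaces $\mathfrak m_1\oplus\mathfrak a_S=\mathfrak c\oplus Y$ by

$$\mathfrak m'=\mathfrak c\oplus X=\bigoplus_{a+b\le-2}\mathfrak g(a,b)\ \oplus\ \mathfrak g(-2,1)\ \oplus\ \bigl(\mathfrak a_S\cap\mathfrak g(0,-1)\bigr).$$

The last two summands form an isotropic subspace of total degree $-1$. It is Lagrangian, because $\dim\mathfrak m'=\dim\mathfrak m_1+p$ is half the dimension of the orbit of $e_2$. By Lemma 3.4, $\mathfrak m'$ is a Premet subalgebra for $e_2$. ∎

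Following a chain of covering relations, we obtain $U(\mathfrak g,e_2)$ from $U(\mathfrak g,e_1)$ by successive reductions whenever $e_1\le e_2$.

## 4. The representation theory of W-algebras

Proposition 2.3, applied to $\mathfrak k$ and $A=U(\mathfrak g,e_1)$, already identifies $U(\mathfrak g,e_2)$-modules with the $U(\mathfrak g,e_1)$-modules that are Whittaker for $\mathfrak k$. To compare categories $\mathcal O$, we use a subalgebra $\mathfrak a_S$ in place of $\mathfrak k$.

### 4.1. Categories $\mathcal O$ and Whittaker categories

Let $T\subseteq SL_n$ be the connected torus of diagonal matrices that are constant on each row and take the same value on rows $i$ and $j$. It is a maximal torus in the joint centraliser of $e_1$ and $e_2$. Indeed, rows $i$ and $j$ together, and each of the other rows, span indecomposable modules for this pair.

Fix a cocharacter $\theta\in\mathfrak t$, with value $\theta_s$ on row $s$. Let $\mathfrak p$ be the sum of the non-negative eigenspaces of $\operatorname{ad}\theta$, and $\mathfrak l$ the zero eigenspace. Both W-algebras are graded by $\operatorname{ad}\theta$, and we write $W[k]$ for the part of $W$ of weight $k$.

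Following [Lo, §3], the category $\widetilde{\mathcal O}(e,\mathfrak p)$ consists of the finitely generated modules over $W=U(\mathfrak g,e)$ satisfying:

$(*)$ every vector is killed by $W[k]$ for all sufficiently large $k$.

Its subcategory $\widehat{\mathcal O}(e,\mathfrak p)$ consists of the modules that are sums of finite-dimensional generalised $\mathfrak t$-weight spaces. Inside this, $\mathcal O(e,\mathfrak p)$ and $\mathcal O'(e,\mathfrak p)$ are defined by requiring $\mathfrak t$ and $Z(\mathfrak g)$, respectively, to act semisimply.

Choose $S$ to contain every middle row with $\theta_s<\theta_i$ and none with $\theta_s>\theta_i$. Put $\mathfrak a=\mathfrak a_S$. This subalgebra is triangular in $\mathfrak z$. Its first basis vector is $P_{ji}$, with partner $x_1=P_{ii}$, and for a middle row $s$ the elements $P_{si}$ and $P_{js}$ are partners of each other. By the choice of $S$, *every partner has $\theta$-weight at most zero*.

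Define $\mathsf{Wh}$ to be the full subcategory of objects of $\widetilde{\mathcal O}(e_1,\mathfrak p)$ that are Whittaker for $\mathfrak a$.

This is the category $\mathsf{Wh}(U(\mathfrak g,e_1),\mathfrak m)$ of [Mo], formed with the good grading of Lemma 3.4 and the Premet subalgebra $\mathfrak m'\cap\mathfrak l$ of $\mathfrak l$. With these choices, Morgan's space $\mathfrak m$ is the $\chi$-shift of $\mathfrak a+\mathfrak z_{\mathfrak g}(e_1)_{\theta>0}$, and he requires it to act locally nilpotently. For finitely generated modules, $(*)$ is equivalent to local nilpotence of the W-algebra generators attached to a weight basis of $\mathfrak z_{\mathfrak g}(e_1)_{\theta>0}$ [Lo, Lemma 3.2]. That lemma serves only to match the definitions.

### 4.2. Category equivalences

**Theorem 4.1.** *The functor $\mathcal K(N)=N^{\mathfrak a}$ is an equivalence*

$$\mathcal K:\mathsf{Wh}\longrightarrow\widetilde{\mathcal O}(e_2,\mathfrak p).$$

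*It intertwines the actions of $Z(\mathfrak g)$, and those of $\mathfrak t$ up to a fixed character. Each of $\mathfrak t$ and $Z(\mathfrak g)$ acts semisimply on $N$ if and only if it does so on $\mathcal K(N)$. The modules $N$ and $\mathcal K(N)$ have the same generalised central characters. The same holds if finite generation is dropped from both categories.*

*Proof.* Put $W_1=U(\mathfrak g,e_1)$ and $W_2=W_1/\!/_\chi\,\mathfrak a$. Theorems 2.4 and 3.5 identify $W_2$ with $U(\mathfrak g,e_2)$. Take $X$ to be $T$-stable in the proof of the second isomorphism of Theorem 3.5. By Remark 2.6, the identification then preserves $\theta$-weights, fixes $Z(\mathfrak g)$ and shifts $\mathfrak t$ by a character.

By Proposition 2.3, $N\mapsto N^{\mathfrak a}$ is an equivalence from the $W_1$-modules that are Whittaker for $\mathfrak a$ to all $W_2$-modules. It identifies the lattices of submodules, so it preserves and reflects finite generation. We show that $N$ satisfies $(*)$ if and only if $N^{\mathfrak a}$ does.

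The forward implication holds because elements of $W_2[k]$ have representatives in $W_1[k]$. Conversely, suppose that $v\in N^{\mathfrak a}$ is killed by $W_2[k]$ for all $k\ge k_0$. By (2),

$$W_1/W_1\mathfrak a_\chi=\bigoplus_\alpha x^\alpha W_2 ,$$

and each $x^\alpha$ has weight at most zero. Hence, for $k\ge k_0$,

$$W_1[k]\,v\subseteq\sum_\alpha\sum_{k'\ge k}x^\alpha\,W_2[k']\,v=0 .$$

The vectors of $N$ killed by all sufficiently high weight spaces form a submodule. It contains $N^{\mathfrak a}$, which generates $N$, so it is all of $N$.

The statements about $\mathfrak t$ and $Z(\mathfrak g)$ follow from $N=\bigoplus_\alpha x^\alpha N^{\mathfrak a}$, since the $x^\alpha$ are $\mathfrak t$-weight vectors and commute with $Z(\mathfrak g)$. ∎

**Corollary 4.2.** *There is an exact, fully faithful functor $\widetilde{\mathcal O}(e_2,\mathfrak p)\hookrightarrow\widetilde{\mathcal O}(e_1,\mathfrak p)$ preserving generalised central characters. This holds for any nilpotent elements $e_1\le e_2$ in the closure ordering of the Levi subalgebra $\mathfrak l$.*

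*Proof.* For the pair constructed above, use $\mathcal K^{-1}$. In general, join the two orbits by steps that each move one box within one factor of $\mathfrak l$. At each step, number the rows so that the receiving row is the first of its length and the other row is the last of its length. Then (3) holds and $\theta\in\mathfrak t$, so the functors can be composed. The changes of Lagrangian and good grading between steps [GG, BG] are induced by the identity of $U(\mathfrak g)$, so they respect $\operatorname{ad}\theta$ and $Z(\mathfrak g)$. ∎

Theorem 4.1 also embeds $\widehat{\mathcal O}(e_2,\mathfrak p)$ in $\widetilde{\mathcal O}(e_1,\mathfrak p)$. The image consists of those $N\in\mathsf{Wh}$ for which $N^{\mathfrak a}$ is a sum of finite-dimensional generalised weight spaces. The images of $\mathcal O(e_2,\mathfrak p)$ and $\mathcal O'(e_2,\mathfrak p)$ are cut out by semisimplicity of $\mathfrak t$ and of $Z(\mathfrak g)$ on $N$. This is the correct form of the remaining assertions of [Mo, Theorem 4.11]. The finiteness condition cannot be transferred from $N^{\mathfrak a}$ to $N$.

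**Proposition 4.3.** *No non-zero object of $\mathsf{Wh}$ lies in $\widehat{\mathcal O}(e_1,\mathfrak p)$. For $\mathfrak g=\mathfrak p=\mathfrak{sl}_2$, with $e_1=0$ and $e_2\neq0$, there is no fully faithful functor from any of $\widehat{\mathcal O}(e_2,\mathfrak p)$, $\mathcal O(e_2,\mathfrak p)$, $\mathcal O'(e_2,\mathfrak p)$ to $\widehat{\mathcal O}(e_1,\mathfrak p)$.*

*Proof.* By (2), every $N\in\mathsf{Wh}$ is free over $\mathbb C[x_1]$. But $x_1=P_{ii}$ commutes with $\mathfrak t$, so it acts locally finitely on every object of $\widehat{\mathcal O}(e_1,\mathfrak p)$. This proves the first claim. The argument is unchanged if $\mathfrak t$ is enlarged to the diagonal maximal torus of the centraliser of $e_1$.

In the $\mathfrak{sl}_2$ example, $\mathfrak t=0$. So $\widehat{\mathcal O}(e_1,\mathfrak p)$ consists of the finite-dimensional $\mathfrak{sl}_2$-modules and has countably many isomorphism classes. The algebra $U(\mathfrak g,e_2)$ is a polynomial ring in the Casimir element [Ko]. Each of the three categories for $e_2$ therefore contains uncountably many non-isomorphic one-dimensional modules. ∎
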